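\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{fact}[subsection]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\DD}{\mathbb D}
\newcommand{\LL}{\mathbb L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\map}{\operatorname{map}}
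\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pro}{\operatorname{Pro}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\lra}[1]{\langle #1\rangle}
\newcommand{\APa}{$\Pi_A$--algebra}

\title{On realizing diagrams of $\Pi$--algebras modeled on a finite complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a non-contractible finite complex which is a homotopy cogroup. There is a sequence of cohomological obstructions to realizing a diagram of \APa s by a diagram of spaces. When $A$ is a sphere, Blanc, Johnson and Turner showed that these are the only obstructions. We prove that their theorem holds for all sufficiently highly connected diagrams if and only if $A$ has non-zero reduced rational homology, and in that case we classify the realizations. For every other $A$ we construct finite, arbitrarily highly connected \APa s which are unobstructed but not realizable.
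\end{abstract}

\maketitle

\section{Introduction}

Homotopy groups with coefficients, like ordinary homotopy groups, carry an action of primary operations, and one can ask which algebraic objects of this kind come from spaces. For ordinary homotopy groups the answer is an obstruction theory. The obstructions can be defined for any coefficients, and the purpose of this paper is to find out when they still answer the question.

\subsection{Generalized $\Pi$--algebras}
Let $A$ be a finite connected pointed complex which is a homotopy cogroup, for instance a suspension. A \emph{\APa} $\Lambda$ is a product-preserving presheaf of sets on the homotopy category of finite wedges of the models $\Sigma^iA$, $i\geq0$. We write $\Lambda_i:=\Lambda(\Sigma^iA)$, and call $\Lambda$ \emph{$k$--connective} if $\Lambda_i=0$ for $i<k$. A pointed space $Y$ has the \APa\ $\pi_AY:=[-,Y]$. Finitely many complexes can be treated at once by taking $A$ to be their wedge.

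\subsection{The realization question}
Given a small category $\DD$ and a $\DD$--diagram $\Lambda$ of \APa s, is there a $\DD$--diagram of spaces $Y$ with $\pi_AY\cong\Lambda$, and how many are there?

For a single ordinary $\Pi$--algebra this was answered by Blanc, Dwyer and Goerss \cite{BDG}, following Dwyer, Kan and Stover \cite{DKS}. The main theorem of Blanc, Johnson and Turner \cite[Theorem~1.8]{BJT} covers diagrams and other models. It states that $\Lambda$ is realizable if and only if inductively defined classes in $H^{j+3}(\Lambda;\Omega^{j+1}\Lambda)$ vanish for all $j\geq0$, and that the realizations are distinguished by successive choices in $H^{j+2}(\Lambda;\Omega^{j+1}\Lambda)$. We call $\Lambda$ \emph{unobstructed} if the choices can be made so that all the classes vanish, and call a complete system of such choices a \emph{formal realization}.

That theorem assumes the axioms of an $E^2$--model category. The last of these, Ax~4, postulates a functor $J$ which turns formal realizations into actual ones. For spaces it is verified in \cite{BJT} when the models are spheres, possibly localized, with $J$ the geometric realization. For Moore spaces geometric realization does not have the required property (see \cite[Remark~4.13]{BJT} and Blanc \cite{BlaM}).

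Pstr\k{a}gowski \cite{Pst}, Balderrama \cite{Bal}, and Balderrama and Pstr\k{a}gowski \cite{BP} have since constructed the obstructions for arbitrary models, and identified formal realizations with \emph{loop models}. Loop models are known to come from actual objects when the models are the suspensions of projective generators, or all the shifts of compact generators of a stable category \cite{Bal}. Neither case includes a general finite complex. Badzioch, Blanc and Dorabia{\l}a \cite{BBD} reconstruct $Y$ from $\map(A,Y)$ for any $A$, but they start from an \emph{extended} mapping algebra, which is more structure than the obstruction theory supplies.

Our main result replaces the axioms by a condition on $A$ which, for highly connected algebras, is both necessary and sufficient.

\begin{thm}[Theorems~\ref{treal} and~\ref{tfail}]\label{tmain}
Let $A$ be a finite connected homotopy cogroup which is not contractible.
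\begin{enumerate}
\item If $\tilde H_*(A;\QQ)\neq0$, there is an integer $k$, depending only on $A$, such that a diagram of $k$--connective \APa s, of any shape, is realizable if and only if it is unobstructed. Two realizations of such a diagram are equivalent if and only if their formal realizations are.
\item If $\tilde H_*(A;\QQ)=0$, both assertions are false for every $k$, already for a single finite \APa.
\end{enumerate}
\end{thm}

Thus the theorem of \cite{BJT} extends to $A=\Sigma\mathbb{CP}^2$, to the suspension of any closed connected orientable manifold of positive dimension, and to any finite collection of spheres and Moore spaces which includes a sphere. In case (1) we prove more: \emph{every} unobstructed diagram is realizable above a degree depending only on $A$, and we determine exactly which formal realizations give the same realization.

The connectivity hypothesis cannot be omitted, and $k$ cannot be chosen independently of $A$ (Proposition~\ref{pbound}). We do not determine the least $k$ for a given $A$.

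\subsection{The method}
The functor $J$ in case (1) is not geometric realization. We realize connected covers of a resolution, and obtain a space with unwanted homotopy groups in infinitely many degrees. The error, however, comes from a bounded range of Postnikov layers of the resolution. If the cover is high enough, these layers are in the stable range, where the thick subcategory theorem allows us to cut the error off. That convergence properties of a tower define thick subcategories is a familiar idea in stable homotopy theory (see Hopkins, Palmieri and Smith \cite{HPS} and Mathew \cite[Section~3]{Mat}).

In case (2), formal realizations in a bounded range of degrees cannot tell $\ZZ/p^r$, for large $r$, from two copies of $\ZZ_p$. We exploit this with a system of Whitehead products which exists modulo $p^r$ but not in characteristic zero.

\subsection{Notation and conventions}
Spaces and maps are pointed. We work in $\infty$--categories, so limits and colimits are homotopy limits and colimits. A coherent $\DD$--diagram of spaces is equivalent to a strict one \cite[4.2.4.4]{HTT}. Functor categories are formed in a larger universe when necessary.

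A space is \emph{$j$--connective} if it is $(j-1)$--connected. We write $Y\lra j$ for the $j$--connective cover of $Y$ and $\tau_{\leq j}Y$ for its Postnikov section. For a spectrum $E$, the cover is $\tau_{\geq j}E$, and $F(K,E)$ is the function spectrum. The $p$--adic integers are denoted by $\ZZ_p$. Throughout, $d:=\dim A$.

\subsection{Organization}
Section~\ref{cloop} recalls loop models and the obstruction theory. Section~\ref{cstable} contains the stable part of the argument, and Section~\ref{creal} constructs $J$ and proves Theorem~\ref{tmain}(1). Part (2) is proved in Section~\ref{cfail}, and Section~\ref{cbound} discusses the size of $k$.

\section{\APa s and loop models}\label{cloop}

Let $\cP_n$ be the full $\infty$--category of spaces spanned by the finite wedges of the $\Sigma^iA$ with $i\geq n$, and let $\cP:=\cP_0$. Let $P_\Sigma(\cP)$ be the $\infty$--category of presheaves of spaces on $\cP$ which take finite wedges to products.

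\begin{defn}
An object $X\in P_\Sigma(\cP)$ is a \emph{loop model} if the comparison map $X(\Sigma B)\to\Omega X(B)$ is an equivalence for all $B\in\cP$. Loop models form a full subcategory $\cL$, which is closed under limits.
\end{defn}

If $X\in\cL$, then $\pi_0X$ is a \APa\ with $(\pi_0X)_i=\pi_iX(A)$. A space $Y$ gives the loop model $\nu Y:=\map(-,Y)$, and $\pi_0\nu Y=\pi_AY$.

\begin{defn}
Let $\Lambda$ be a $\DD$--diagram of \APa s. A \emph{realization} of $\Lambda$ is a diagram of connected spaces $Y$ with an isomorphism $\pi_AY\cong\Lambda$. A \emph{formal realization} is a diagram $X\colon\DD\to\cL$ with an isomorphism $\pi_0X\cong\Lambda$. In both cases, \emph{equivalence} is generated by the maps which respect these isomorphisms.
\end{defn}

This agrees with the terminology of the Introduction, by the following result. It is the case of \cite[Section~5.4]{Bal} or \cite[Theorem~1.2.1]{BP} in which the theory is generated by the free $\DD$--diagrams on the $\Sigma^iA$.

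\begin{fact}
The space of formal realizations of $\Lambda$ is the limit of a tower $\dots\to\cM_1\to\cM_0=\ast$. A point of $\cM_j$ lifts to $\cM_{j+1}$ if and only if a class in the Andr\'e--Quillen cohomology group $H^{j+3}(\Lambda;\Omega^{j+1}\Lambda)$ vanishes, and the homotopy classes of lifts then form a torsor under $H^{j+2}(\Lambda;\Omega^{j+1}\Lambda)$.
\end{fact}

In the language of \cite[Theorem~6.3]{BJT}, the vanishing of the obstructions produces a simplicial object $V_\bullet$ such that $\pi_AV_\bullet$ is a resolution of $\Lambda$. The associated loop model is $B\mapsto|\map(B,V_\bullet)|$.

\begin{lemma}\label{llow}
Restriction to $\cP_n$ is fully faithful on $n$--connective \APa s.
\end{lemma}

\begin{proof}
Write each $B\in\cP$ as $B'\vee B''$, where $B'\in\cP_n$ and $B''$ is a wedge of models $\Sigma^iA$ with $i<n$. If $\Lambda$ is $n$--connective, the inclusion of $B'$ and the collapse onto it induce inverse bijections $\Lambda(B)\cong\Lambda(B')$. Under these, $B_1\to B_2$ acts as the composite $B_1'\to B_1\to B_2\to B_2'$ does. So a natural transformation on $\cP_n$ extends uniquely to $\cP$.
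\end{proof}

\subsection{Derived functors}\label{sder}
A functor $\Phi$ from $\cP$ to spaces or spectra extends uniquely to a functor $\LL\Phi$ on $P_\Sigma(\cP)$ which preserves sifted colimits \cite[5.5.8.15]{HTT}. Every object of $P_\Sigma(\cP)$ is obtained from objects of $\cP$ by sifted colimits, so $\LL\Phi$ has $j$--connective values if $\Phi$ does. For $B\in\cP$ we have $\LL\map(B,-)(X)=X(B)$. By Yoneda's Lemma, a map out of $X(B)$ which is natural in $X\in P_\Sigma(\cP)$ is determined by its restriction to $\cP$.

\begin{lemma}\label{lder}
\begin{enumerate}
\item[(a)] $\LL$ preserves cartesian squares of functors to spaces whose terminal corner has connected values.
\item[(b)] If $K$ is a finite connected complex of dimension at most $j$, and $\Phi$ has $j$--connective values, then $\LL\map(K,\Phi)\simeq\map(K,\LL\Phi)$.
\item[(c)] $\LL$ commutes with $\Omega^\infty$ on functors to connective spectra.
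\end{enumerate}
\end{lemma}

\begin{proof}
Sifted colimits commute with pullbacks over pointed connected spaces, and with $\Omega^\infty$ of connective spectra \cite[5.5.6.17 and 1.4.3.9]{HA}. This gives (a) and (c). Repeated use of (a) gives (b) for wedges of spheres. The general case follows by induction on cells, since attaching an $i$--cell to $K$, with $2\leq i\leq j$, gives a pullback over the connected space $\Omega^{i-1}\Phi$.
\end{proof}

For $j\geq1$, set
\[
D_j:=\LL\bigl(V\mapsto V\lra j\bigr)\qquad\text{and}\qquad M_j(V):=\map(A,V)\lra j .
\]
If $B\in\cP_j$, then $\map(B,V)=\map(B,V\lra j)$. Applying $\LL$ gives a map
\begin{equation}\label{eunit}
X(B)\longrightarrow\map(B,D_jX),
\end{equation}
natural in $X$ and in $B\in\cP_j$, and compatible with the maps $D_{j+1}\to D_j$.

\begin{lemma}\label{lcover}
Let $X$ be a loop model. The natural map $\LL M_j(X)\to X(A)$ is the $j$--connective cover. For $j\geq2$, the spectrum $\LL(H[\Sigma^jA,-])(X)$ has homotopy only in degree $0$.
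\end{lemma}

\begin{proof}
The space $\LL M_j(X)$ is $j$--connective, and $\Omega^j\LL M_j(X)=X(\Sigma^jA)$ by Lemma~\ref{lder}(b). By \ref{sder}, the induced map to $\Omega^jX(A)$ is the iterated comparison map, which is an equivalence. This proves the first claim. The second follows on applying Lemma~\ref{lder}(a) and (c) to the fibration sequence $M_{j+1}\to M_j\to K([\Sigma^jA,-],j)$.
\end{proof}

\section{Connected covers in the stable range}\label{cstable}

In this section and the next we assume that $\tilde H_*(A;\QQ)\neq0$. This is used only through the following consequence of the thick subcategory theorem of Hopkins and Smith \cite{HS} (see Balmer \cite[Section~9]{Balm} for the integral form).

\begin{fact}\label{fthick}
A thick subcategory of finite spectra which contains a spectrum with non-zero rational homology contains the sphere spectrum.
\end{fact}

\subsection{Stable layers}\label{slayers}
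For $m\geq2$ and a space $V$, let
\[
E^m(V):=\tau_{\leq2m-2}\Sigma^\infty(V\lra m)\qquad\text{and}\qquad G^m(V):=F(A,E^m(V)).
\]
By the Freudenthal theorem, $V\lra m\to\Omega^\infty E^m(V)$ is the $(2m-2)$nd Postnikov section. Hence there are natural isomorphisms
\begin{equation}\label{ewindow}
\pi_jG^m(V)\cong[\Sigma^jA,V]\qquad\text{for }m\leq j\leq2m-2-d .
\end{equation}

The spectrum $F(A,\tau_{\geq j+d}E^m)$ is $j$--connective, and $F(A,\tau_{\geq j}E^m)\to G^m$ is an equivalence on $j$--connective covers. So there are unique natural maps over $G^m$
\begin{equation}\label{einter}
\tau_{\geq j+d}G^m\to F(A,\tau_{\geq j+d}E^m)\to\tau_{\geq j}G^m\to F(A,\tau_{\geq j}E^m).
\end{equation}
By the same uniqueness, the composite of two consecutive maps is the canonical one.

For $s\geq0$ define functors $\cL\to\Sp$ by
\[
T^m_s:=\LL(\tau_{\geq m+s}E^m)\qquad\text{and}\qquad U^m_s:=\LL(\tau_{\geq m+s}G^m).
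\]
These form towers as $s$ varies. Since $F(A,-)$ preserves colimits, \eqref{einter} interleaves the towers $F(A,T^m_s)$ and $U^m_s$. In particular we have a map $\rho\colon F(A,T^m_d)\to U^m_0$.

\begin{lemma}\label{lgap}
There is an integer $h\geq0$ with the following property. If $t\geq3h+d+2$ and $[\Sigma^iA,Y]=0$ whenever $|i-t|\leq h$, then $\pi_tY=0$.
\end{lemma}

\begin{proof}
Consider the finite spectra $K$ for which there is an $h$ such that, for all spectra $E$ and all $t$, the vanishing of $\pi_iF(A,E)$ for $|i-t|\leq h$ implies that of $\pi_tF(K,E)$. They form a thick subcategory containing $\Sigma^\infty A$, and therefore the sphere. Take the $h$ belonging to the sphere, and apply \eqref{ewindow} with $m=t-h$.
\end{proof}

The next proposition is the main step. It corrects $T^m_d$ so that $\rho$ becomes an equivalence in high degrees, uniformly for all loop models.

\begin{prop}\label{pcorrect}
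There are integers $m\geq d+2$, $s\geq d$ and $n_0\geq m+s$, a functor $C\colon\cL\to\Sp$, and natural maps
\[
\tau_{\geq n_0}T^m_s\xrightarrow{\ \delta\ }C\xrightarrow{\ \gamma\ }T^m_d ,
\]
such that:
\begin{enumerate}
\item[(a)] $\gamma\delta$ is naturally homotopic to the canonical map;
\item[(b)] for every $X\in\cL$, the fiber of $\rho\circ F(A,\gamma)\colon F(A,CX)\to U^m_0X$ has no homotopy in degrees $\geq n_0-1$.
\end{enumerate}
\end{prop}

\begin{proof}
For a given $m$, \eqref{ewindow} controls only finitely many steps of the tower $U^m_s$. We therefore treat all $m$ together, in the stable $\infty$--category $\cF:=\prod_{m\geq2}\operatorname{Fun}(\cL,\Sp)$.

\smallskip\noindent\textbf{A quotient category.}
Call a sequence $b=(b_m)$ in $\ZZ\cup\{\infty\}$ a \emph{bound} if all but finitely many $b_m$ are finite. For $Z\in\cF$ put $\tau_{\geq b}Z:=(\tau_{\geq b_m}Z^m)_m$, where $\tau_{\geq\infty}=0$. The objects $Z$ with $\tau_{\geq b}Z=0$ for some bound $b$ form a thick subcategory $\cN$. Let $\cQ:=\cF/\cN$ be the Verdier quotient \cite[Theorem~I.3.3]{NS}.

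The cofiber of a map lies in $\cN$ if and only if the map becomes an equivalence after applying some $\tau_{\geq b}$. So the calculus of fractions gives
\begin{equation}\label{efrac}
[Z,Z']_{\cQ}=\colim_b\,[\tau_{\geq b}Z,Z']_{\cF}=\colim_b\,[\tau_{\geq b}Z,\tau_{\geq b}Z']_{\cF}.
\end{equation}
Thus a homotopy idempotent of $Z$ in $\cQ$ comes from a homotopy idempotent of some $\tau_{\geq b}Z$ in $\cF$. The latter splits, since $\cF$ has countable coproducts. Hence idempotents split in $\cQ$, and the constant objects form a thick subcategory of the stable $\infty$--category $\Pro(\cQ)$.

\smallskip\noindent\textbf{The towers in $\cQ$.}
Let $T_s:=(T^m_s)_m$ and $U_s:=(U^m_s)_m$. Fix $s$. For $m\geq s+d+2$, the cofiber of $U^m_{s+1}\to U^m_s$ is $\Sigma^{m+s}\LL(H[\Sigma^{m+s}A,-])$, by \eqref{ewindow}. By Lemma~\ref{lcover}, its value on any loop model has homotopy only in degree $m+s$. So every map $U_{s+1}\to U_s$ is an equivalence in $\cQ$. Because the towers are interleaved, the composite
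\begin{equation}\label{epro}
\{F(A,T_s)\}_s\longrightarrow F(A,T_d)\xrightarrow{\ \rho\ }U_0
\end{equation}
is an equivalence in $\Pro(\cQ)$.

The functor $K\mapsto\{F(K,T_s)\}_s$ from finite spectra to $\Pro(\cQ)$ is exact. So the $K$ which it takes to constant objects form a thick subcategory, and this contains $\Sigma^\infty A$. By Fact~\ref{fthick} there is an equivalence $C\simeq\{T_s\}_s$ with $C\in\cQ$. Projection gives a map $\gamma\colon C\to T_d$, and the inverse equivalence is represented by a map $\delta\colon T_s\to C$. For $s$ large enough, $\gamma\delta$ is the canonical map. By \eqref{epro}, $\rho\circ F(A,\gamma)$ is an equivalence in $\cQ$.

\smallskip\noindent\textbf{Choice of $m$.}
By \eqref{efrac}, after replacing $C$ by a cover we can represent $\gamma$ by a map in $\cF$. For a large bound $b$ we can then represent $\delta$ by a map $\tau_{\geq b}T_s\to C$ whose composite with $\gamma$ is homotopic in $\cF$ to the canonical map. The fiber of $\rho\circ F(A,\gamma)$ lies in $\cN$. Now take the $m$th component for one sufficiently large $m$, and then take $n_0$ sufficiently large.
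\end{proof}

We fix these data, and omit the superscript $m$. The following lemma compares the stable error with the unstable one.

\begin{lemma}\label{lsquare}
For $X\in\cL$ there is a natural cartesian square
\[
\xymatrix{
\map(A,D_{m+d}X)\ar[r]\ar[d] & \Omega^\infty F(A,T_dX)\ar[d]^{\Omega^\infty\rho}\\
X(A)\lra m\ar[r] & \Omega^\infty U_0X ,
}
\]
whose top map is induced by the natural map $D_{m+d}\to\Omega^\infty T_d$.
\end{lemma}

\begin{proof}
For $V\in\cP$, consider the natural square
\[
\xymatrix{
\map(A,V\lra{m+d})\ar[r]\ar[d] & \Omega^\infty F(A,\tau_{\geq m+d}E(V))\ar[d]\\
\map(A,V\lra m)\ar[r] & \Omega^\infty G(V).
}
\]
Both horizontal fibers are $\map(A,V\lra{2m-1})$, which is $(m+1)$--connective because $m\geq d+2$. So the fibers do not change if we replace each corner by its $m$--connective cover, and the resulting square is cartesian. Its top row is the one displayed, and its bottom row is $M_m(V)\to\Omega^\infty\tau_{\geq m}G(V)$. Now apply $\LL$, and use Lemmas~\ref{lder} and~\ref{lcover}.
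\end{proof}

\section{Realizations of a diagram}\label{creal}

We can now state the two positive results; their proofs are in \ref{sproofJ} and \ref{sproofreal}. The first takes the place of Ax~4 of \cite{BJT}.

\begin{thm}\label{tJ}
If $\tilde H_*(A;\QQ)\neq0$, there is an $h\geq0$ and, for every sufficiently large $n$, a functor $J$ from $\cL$ to $n$--connective spaces, such that:
\begin{enumerate}
\item[(a)] there is an equivalence $\eta\colon X(B)\simeq\map(B,JX)$, natural in $X\in\cL$ and $B\in\cP_n$;
\item[(b)] there is a natural equivalence $J\nu Y\simeq Y\lra n$, which induces the inverse of $\eta$;
\item[(c)] if $\pi_0X$ is $k$--connective, then $JX$ is $(k-h)$--connective.
\end{enumerate}
\end{thm}

\begin{thm}\label{treal}
If $\tilde H_*(A;\QQ)\neq0$, there are integers $n$ and $k$ such that the following hold for every small category $\DD$ and every $\DD$--diagram $\Lambda$ of \APa s.
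\begin{enumerate}
\item[(a)] If $\Lambda$ is unobstructed, there is a diagram of spaces $Y$ with $\pi_AY\cong\Lambda$ on $\cP_n$.
\item[(b)] If $\Lambda$ is $k$--connective, it is realizable if and only if it is unobstructed.
\item[(c)] If $\Lambda$ is $k$--connective, $\nu$ induces a bijection from the equivalence classes of realizations of $\Lambda$ to the formal realizations of $\Lambda$, taken up to equivalence of their restrictions to $\cP_n$. In particular, realizations $Y$ and $Y'$ are equivalent if and only if $\nu Y$ and $\nu Y'$ are.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem~\ref{tJ}}\label{sproofJ}
Use the map $\gamma$ of Proposition~\ref{pcorrect} to define
\[
J_0X:=D_{m+d}X\times_{\Omega^\infty T_dX}\Omega^\infty CX ,
\]
and let $\varepsilon$ be the composite $\map(A,J_0X)\to\map(A,D_{m+d}X)\to X(A)\lra m$. By Lemma~\ref{lsquare}, $\varepsilon$ is a pullback of $\Omega^\infty F(A,CX)\to\Omega^\infty U_0X$. So by Proposition~\ref{pcorrect}(b),
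\[
\Omega^i\varepsilon\colon\map(\Sigma^iA,J_0X)\longrightarrow\Omega^iX(A)
\]
is an equivalence for $i\geq n_0$.

The natural map $D_{m+s}\to\Omega^\infty T_s$, together with $\delta$, gives a map $(D_{m+s}X)\lra{n_0}\to\Omega^\infty CX$. With the homotopy of Proposition~\ref{pcorrect}(a), this defines a natural lift
\[
(D_{m+s}X)\lra{n_0}\longrightarrow J_0X
\]
of the canonical map to $D_{m+d}X$. For $B\in\cP_{n_0}$ we compose with \eqref{eunit} to obtain
\[
\eta\colon X(B)\to\map(B,D_{m+s}X)\simeq\map\bigl(B,(D_{m+s}X)\lra{n_0}\bigr)\to\map(B,J_0X).
\]

When $B=\Sigma^iA$, the map $\Omega^i\varepsilon\circ\eta$ is the composite
\[
X(\Sigma^iA)\to\map(\Sigma^iA,D_{m+d}X)\to\Omega^iX(A).
\]
This composite is defined and natural for all $X\in P_\Sigma(\cP)$, and on $\cP$ it is the usual identification. By \ref{sder} it is the comparison map, which is an equivalence for $X\in\cL$. Hence $\eta$ is an equivalence for $B=\Sigma^iA$ with $i\geq n_0$, and so for all $B\in\cP_{n_0}$.

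The derived functor $\LL I$ of the inclusion $I$ of $\cP$ into spaces is left adjoint to $\nu$. So we have a natural map
\[
J_0\nu Y\to D_{m+d}\nu Y\to\LL I(\nu Y)\to Y .
\]
By the triangle identity it induces a left inverse to $\eta$. Thus its fiber $Z$ satisfies $[\Sigma^iA,Z]=0$ for $i\geq n_0$. With $h$ as in Lemma~\ref{lgap}, we get $\pi_tZ=0$ for $t\geq n_0+3h+d+2$.

Take any $n\geq n_0+3h+d+3$, and set $JX:=(J_0X)\lra n$. Then (a) and (b) hold. For (c), let $n\leq t<k-h$. Then $[\Sigma^iA,J_0X]=(\pi_0X)_i=0$ for $|i-t|\leq h$, so $\pi_tJX=0$ by Lemma~\ref{lgap}.\qed

\subsection{Proof of Theorem~\ref{treal}}\label{sproofreal}
Choose $h$, $n$ and $J$ as in Theorem~\ref{tJ}. Apply that theorem also to $\Sigma^nA$, to obtain an integer $n'\geq n$ and a functor $J'$ defined on loop models over $\cP_n$. Put $k:=n+n'+d+h$.

(a) If $X$ is a formal realization of $\Lambda$, take $Y:=J\circ X$.

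(b) If $Y$ is a realization, then $\nu Y$ is a formal realization. Conversely, let $X$ be a formal realization. Then $J\circ X$ is a diagram of $(n+d)$--connective spaces, so $\pi_AJX$ is $n$--connective. By Lemma~\ref{llow}, the isomorphism of (a) extends to an isomorphism of diagrams $\pi_AJX\cong\Lambda$.

(c) The map is onto, since $\nu JX$ and $X$ agree on $\cP_n$. For injectivity, first let $Y$ be any realization. Then $Y\lra n\simeq J\nu Y$ is $(k-h)$--connective, so $Y\lra{n'}=Y\lra n$. The map $Y\lra n\to Y$ induces an isomorphism on $\pi_A$ in degrees $\geq n$, and both sides vanish in lower degrees. So $Y$ is equivalent to the realization $Y\lra{n'}$.

Now suppose that $\nu Y$ and $\nu Y'$ are equivalent on $\cP_n$. Applying $J'$ gives an equivalence of diagrams $Y\lra{n'}\simeq Y'\lra{n'}$. By Theorem~\ref{tJ}(a) and (b), it respects the isomorphisms with $\Lambda$ in degrees $\geq n+n'$. As $\Lambda$ vanishes in lower degrees, it is an equivalence of realizations.\qed

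\section{Rationally trivial models}\label{cfail}

Call a \APa\ \emph{finite} if $\prod_i\Lambda_i$ is finite.

\begin{thm}\label{tfail}
Suppose that $A$ is not contractible and $\tilde H_*(A;\QQ)=0$. For every $k$ there are:
\begin{enumerate}
\item[(a)] a finite $k$--connective \APa\ which is unobstructed but not realizable;
\item[(b)] a finite $k$--connective \APa\ with infinitely many inequivalent realizations, all having the same formal realization.
\end{enumerate}
\end{thm}

The fundamental group of a co-$H$--space is free, so $A$ is simply connected. It is therefore the wedge of its primary parts. Fix a prime $p$ for which the $p$--primary part $A'$ is not contractible. Let $H_j:=\tilde H_j(A';\ZZ)$, and let $c$ and $e$ be the least and greatest $j$ with $H_j\neq0$. We may assume that the cells of $A'$ have dimensions from $c$ to $e+1$. Put
\[
Q:=H^{e+1}(A';\ZZ)=[A',S^{e+1}],
\]
a non-zero finite $p$--group. Fix $q_0\in Q\setminus pQ$, and a generator $\iota\in\pi_cA'=H_c$ of a cyclic summand of order $p^a>1$.

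A \APa\ extends uniquely to retracts of objects of $\cP$, so it can be evaluated on wedges of the $\Sigma^iA'$. We write $\Lambda'_i:=\Lambda(\Sigma^iA')$.

The proof of the theorem is in \ref{sconstruct}--\ref{sproofb}. We begin with the source of the exotic loop models.

\begin{lemma}\label{lnull}
For every $t$ there is an $\ell$ such that multiplication by $p^\ell$ is null on the loop model $\nu K(\ZZ_p,t')$ for all $t'\leq t+2$. Consequently, for $s>\ell$ and $t'\leq t+1$, the reduction map $\nu K(\ZZ/p^s,t')\to\nu K(\ZZ/p^{s-\ell},t')$ lifts to $\nu K(\ZZ_p,t')$.
\end{lemma}

\begin{proof}
Let $p^w$ annihilate $\tilde H^*(A;\ZZ_p)$. The functor $B\mapsto\tau_{\geq0}F(B,\Sigma^{t'}H\ZZ_p)$ on $\cP$ has at most $t'$ non-zero Postnikov layers. On each layer, $p^w$ is null as a natural transformation. So we can take $\ell:=w(t+2)$. The obstruction to the lift is the composite of the reduction map with the Bockstein to $\nu K(\ZZ_p,t'+1)$. This is $p^\ell$ times the Bockstein of $\ZZ/p^s$, and so it is null.
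\end{proof}

\subsection{An algebra which does not lift}\label{salgebra}
We use a classical configuration of points and lines, known in matroid theory as the Reid geometry (see Oxley \cite{Oxl}). For the use of configurations to obstruct lifting to characteristic zero, compare Vakil \cite{Vak}.

Fix $r\geq1$. In the projective plane over $\ZZ/p^r$, with coordinates $[x:y:z]$, take the points
\[
O=[1:0:0],\quad U=[0:1:0],\quad V=[1:-1:0],\quad P_j=[j:0:1],\quad P'_j=[j:1:1],
\]
and the lines
\[
y=0,\qquad y=z,\qquad z=0,\qquad x=jz,\qquad x+y=(j+1)z,
\]
for $j\in\ZZ/p^r$. Regard these points, these lines and the whole plane $\top$ as direct summands $N_v$ of $(\ZZ/p^r)^3$, ordered by inclusion.

Form a $\ZZ/p^r$--linear category whose objects are the indices $v$ and one further object $\ast$. The non-zero morphism modules are $\Hom(v,w):=\ZZ/p^r$ for $v\leq w$, $\Hom(\ast,v):=N_v$ and $\Hom(\ast,\ast):=\ZZ/p^r$. Composition is given by scalar multiplication and the inclusions. Let $R$ be the direct sum of all the morphism modules. It is a unital algebra, free of finite rank over $\ZZ/p^r$.

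\begin{lemma}\label{lring}
$R/p$ is not the reduction of a unital $\ZZ_p$--algebra which is free of finite rank.
\end{lemma}

\begin{proof}
Suppose that $R'$ is such an algebra. Lift the identity morphisms to orthogonal idempotents $e_v$ and $e_\ast$ of $R'$. Then $e_\top R'e_\ast\cong\ZZ_p^3$. Since $e_\top R'e_v$ has rank one, $N'_v:=(e_\top R'e_v)(e_vR'e_\ast)$ is a direct summand lifting $N_v/p$. For $v\leq w$, Nakayama's Lemma gives $e_\top R'e_v=(e_\top R'e_w)(e_wR'e_v)$, so $N'_v\subseteq N'_w$. Thus the mod $p$ configuration lifts to $\ZZ_p$, with all the incidences that hold over $\ZZ/p^r$.

Choose generators $o$, $u$ and $w$ of the lifts of $O$, $U$ and $P_0$; they form a basis. The first three lines lift to $\lra{o,w}$, $\lra{o,w+\beta u}$ and $\lra{o,u}$, and $V$ lifts to $\lra{\alpha o-u}$, for some units $\alpha$ and $\beta$. Write the lift of $P_j$ as $\lra{w+x_jo}$. As $P_j$, $P'_j$ and $U$ are collinear, $P'_j$ lifts to $\lra{w+x_jo+\beta u}$. As $P'_j$, $P_{j+1}$ and $V$ are collinear, $x_{j+1}=x_j+\alpha\beta$. Summing over $j\in\ZZ/p^r$ gives $p^r\alpha\beta=0$, which is impossible.
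\end{proof}

Let $\fn$ be the non-unital ring of strictly upper triangular $4\times4$ matrices over $R$. Grade it by giving the three entries next to the diagonal the weights $1$, $2$ and $4$, in order. Then $\fn=\bigoplus_{j\in I}\fn_j$, where $I:=\{1,2,3,4,6,7\}$ and each $\fn_j$ is a copy of $R$. The point of passing to $\fn$ is that the set $I$ does not depend on $r$.

\begin{lemma}\label{llie}
There are no finitely generated free $\ZZ_p$--modules $L_j$, $j\in I$, with bilinear products
\[
L_1\times L_2\to L_3,\qquad L_2\times L_4\to L_6,\qquad L_3\times L_4\to L_7,\qquad L_1\times L_6\to L_7,
\]
which satisfy $(xb)y=x(by)$ and reduce mod $p$ to the corresponding products in $\fn/p$.
\end{lemma}

\begin{proof}
Suppose they exist. For $j=1,2,4$ choose $u_j\in L_j$ lifting $1\in R/p$. Multiplication by $u_j$ is bijective in each product where it occurs, since this holds mod $p$. For $x\in L_1$ and $y\in L_4$, define $\lambda_x,\mu_y\in\End(L_2)$ by
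\[
xb=u_1\lambda_x(b)\qquad\text{and}\qquad by=\mu_y(b)u_4 .
\]
Then $(xb)y=u_1(\mu_y\lambda_xb)u_4$ and $x(by)=u_1(\lambda_x\mu_yb)u_4$. So each $\lambda_x$ lies in the algebra $R'$ of endomorphisms which commute with all the $\mu_y$.

Every element of $L_2$ has the form $\mu_y(u_2)$, so evaluation at $u_2$ is injective on $R'$. Since $x\mapsto\lambda_x(u_2)$ is bijective, $\lambda\colon L_1\to R'$ is bijective. Therefore $R'/p$ maps isomorphically onto the algebra of left multiplications of $R/p$. This contradicts Lemma~\ref{lring}.
\end{proof}

\subsection{Sparse \APa s}\label{ssparse}
Next we show that certain \APa s determine the ordinary homotopy groups of their realizations.

Let $\mathrm P_W$ denote nullification with respect to $W$. By a theorem of Bousfield \cite[Theorem~7.2]{Bou}, for $i\geq1$ and any connected $Y$, the fiber of $\mathrm P_{\Sigma^{i+1}A'}Y\to\mathrm P_{\Sigma^iA'}Y$ is a space $K(G,c+i)$ with $G$ a $p$--torsion group. Write $Y^{\mathrm{tor}}$ for the fiber of $Y\to\mathrm P_{\Sigma A'}Y$. The map $Y^{\mathrm{tor}}\to Y$ is an isomorphism on $[\Sigma^iA',-]$ for $i\geq1$. If these groups vanish for large $i$, then by Bousfield's theorem $Y^{\mathrm{tor}}$ is $c$--connected and has finitely many non-zero homotopy groups, all of them $p$--torsion.

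We shall also use the following observation. If $\pi_t$ is the highest non-zero homotopy group of a space $Z$, and $K$ is a $t$--connective finite complex with $t\geq2$, then
\begin{equation}\label{etop}
[K,Z]=\Hom(H_tK,\pi_t).
\end{equation}
This is non-zero if $\pi_t$ is $p$--torsion and $H_tK$ is a non-zero $p$--group.

Call a finite set $S$ of integers \emph{sparse} if its elements are at least $3e+6$, and any two differ by at least $3e+6$. Given abelian groups $(G_t)_{t\in S}$, say that $\Lambda$ has \emph{type} $(G_t)$ if:
\begin{itemize}
\item $\Lambda'_i=0$ for all $i\geq1$ outside the intervals $[t-e-1,t-c]$, $t\in S$;
\item for $i$ in such an interval there are isomorphisms $\Lambda'_i\cong\tilde H^t(\Sigma^iA';G_t)$, natural for the maps between these complexes $\Sigma^iA'$.
\end{itemize}

\begin{lemma}\label{lrigid}
Let $S$ be sparse, and let each $G_t$ have the form $(\ZZ/p)^N$ or $(\ZZ/p^\infty)^N$ with $0<N<\infty$. If $\pi_AY$ has type $(G_t)$, then $\pi_tY^{\mathrm{tor}}\cong G_t$ for $t\in S$, and the other homotopy groups of $Y^{\mathrm{tor}}$ vanish.
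\end{lemma}

\begin{proof}
Replace $Y$ by $Y^{\mathrm{tor}}$, and put $\Lambda:=\pi_AY$. We show by induction on the size of $S$ that any $c$--connected $p$--torsion space of type $(G_t)$, with finitely many non-zero homotopy groups, has the stated homotopy groups. If $S$ is empty, $Y$ is contractible by \eqref{etop}.

Otherwise let $t:=\max S$ and $G:=G_t$. By \eqref{etop}, $\pi:=\pi_tY$ is the highest non-zero homotopy group. Let $K:=K(\pi,t)$ and $\bar Y:=\tau_{\leq t-1}Y$. The map $K\to Y$ induces maps
\[
\kappa_i\colon\tilde H^t(\Sigma^iA';\pi)\longrightarrow\Lambda'_i\cong\tilde H^t(\Sigma^iA';G)\qquad(t-e-1\leq i\leq t-c),
\]
which commute with the operations. By the long exact sequence, $\kappa_{t-c}$ is bijective and $\kappa_{t-c-1}$ is injective. In particular $\Hom(H_c,\pi)\cong\Hom(H_c,G)$, so the socle $\pi[p]$ has order $p^N$. Thus $\pi$ is a sum of $N$ groups, each cyclic or isomorphic to $\ZZ/p^\infty$.

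\smallskip\noindent\textbf{Step 1.}
\emph{We have $\pi\cong G$. Moreover, there is a map $q\colon A'\to M$, with $M$ a sphere or a Moore space, such that $\map(M,K)$ is an Eilenberg--Mac\,Lane space of some degree $u$, and $\kappa_uq^*\colon\pi_u\map(M,K)\to\Lambda'_u$ is split injective.}

Suppose first that $G=(\ZZ/p)^N$. Take $M:=S^{e+1}$, $q:=q_0$ and $u:=t-e-1$. The suspensions of $q_0$ and $\iota$ compose to a map $\omega\colon\Sigma^uA'\to S^t\to\Sigma^{t-c}A'$. It induces
\[
\Hom(H_c,\pi)\to\pi\otimes Q,\qquad z\mapsto z(\iota)\otimes q_0,
\]
and likewise for $G$. In $\Lambda$, therefore, the image of $\omega^*$ has order $p^N$. Since $\kappa_{t-c}$ is onto, this image is $\kappa_uq^*(\pi[p^a])$.

Now $\Lambda'_u$ is killed by $p$, so $\kappa_uq^*$ factors through $\pi/p$. Hence the image of $\pi[p^a]$ in $\pi/p$ has order $p^N$, which forces $\pi=\pi[p^a]$. Then $\pi$ is a summand of $\Hom(H_c,\pi)\cong\Hom(H_c,G)$, so $\pi\cong G$. The map $\kappa_uq^*$ is injective because its image has order $p^N$, and it splits because it is a map of $\FF_p$--vector spaces.

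Now suppose that $G=(\ZZ/p^\infty)^N$. The map $\kappa_{t-c-1}$ embeds
\[
H^{c+1}(A';\pi)\cong\Hom(H_{c+1},\pi)\oplus\Ext(H_c,\pi)
\]
in $\Hom(H_{c+1},G)$. The two $\Hom$ groups have socles of the same order, so $\Ext(H_c,\pi)=0$. Thus $\pi$ has no finite summand, and $\pi\cong G$.

Let $\ZZ/p^b$ be a cyclic summand of $H_e$ of maximal order. Take $M:=M(\ZZ/p^b,e)$ and $u:=t-e$. A homology decomposition of $A'$ gives a map $q\colon A'\to M$ inducing the projection on $H_e$. It also gives a map $\omega\colon\Sigma^uA'\to\Sigma^{t-c}A'$ which induces on $H_t$ a composite
\[
H_e\twoheadrightarrow\ZZ/p^b\twoheadrightarrow\ZZ/p\hookrightarrow H_c .
\]
We have $\map(M,K)=K(\pi[p^b],u)$. With coefficients in $\pi$, the image of $\omega^*$ is $q^*(\pi[p])$. In $\Lambda$ the image of $\omega^*$ has order $p^N$. Since $\kappa_{t-c}$ is onto, $\kappa_uq^*$ is injective on $\pi[p]$, and so on $\pi[p^b]$. It splits, because $\Lambda'_u\cong\Hom(H_e,G)$ is a $\ZZ/p^b$--module and $\pi[p^b]$ is an injective one.

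\smallskip\noindent\textbf{Step 2.}
\emph{The homotopy groups of $\bar Y$ vanish above degree $t-e-2$.}

Put $v:=u-e-2$. In both cases $\Lambda'_i=0$ for $v\leq i<u$, and $v-c>0$, since $S$ is sparse. By Step~1 the composite
\[
\map(M,K)\to\map(M,Y)\lra v\xrightarrow{q^*}\map(A',Y)\lra v=\map(A',Y)\lra u\to K(\Lambda'_u,u)
\]
has a left homotopy inverse. For $i\geq v-c$ the complex $\Sigma^iA'$ is $v$--connective, so
\begin{equation}\label{ecount}
[\Sigma^iA'\wedge M,K]\longrightarrow[\Sigma^iA'\wedge M,Y]
\end{equation}
is injective. These groups are $[\Sigma^iM,\map(A',K)]$ and $[\Sigma^iM,\map(A',Y)]$. As $M$ is a sphere or a Moore space, their orders depend only on the homotopy groups of the two mapping spaces in degrees $i+e$ and $i+e+1$. In degrees $\geq v$ those homotopy groups are finite, and abstractly isomorphic because $\pi\cong G$. So \eqref{ecount} is bijective, and $[\Sigma^iA'\wedge M,\bar Y]=0$ for $i>v-c$.

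The lowest homology of $\Sigma^iA'\wedge M$ is a non-zero $p$--group in degree $i+c+t-u$. By \eqref{etop}, $\bar Y$ has no homotopy above degree $v+t-u=t-e-2$.

\smallskip
It follows that $[\Sigma^iA',\bar Y]$ is zero for $i\geq t-e-1$, while it equals $\Lambda'_i$ for $1\leq i\leq t-e-2$. So $\bar Y$ has type $(G_{t'})_{t'\in S\setminus\{t\}}$, and the induction hypothesis applies.
\end{proof}

\subsection{An unobstructed \APa}\label{sconstruct}
The order of the following choices matters. First choose an even integer $g\geq\max(3e+6,\,k+e)$. Then choose $\ell$ as in Lemma~\ref{lnull} for $t=7g+1$. Finally put $r:=6\ell+1$, and form $R$ and $\fn$ as in \ref{salgebra}.

Place $\fn_j$ in degree $jg$. Let $W$ be the left $\fn$--module $\FF_p\oplus\fn/p$ (the algebra $\fn/p$ with a unit adjoined), with degrees raised by $8g$. Note that $\fn/p$ acts faithfully on $W$. For $1\leq s\leq r$, let $\fm_s:=\fn/p^s\oplus W$. This is a nilpotent graded ring, if we set $W\cdot\fm_s=0$.

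The inverse $\Gamma$ of the normalized chains functor takes $\fm_s$, with zero differential, to a nilpotent simplicial ring whose homotopy ring is $\fm_s$ (see Schwede and Shipley \cite[Section~2]{SS}). So $1+\Gamma\fm_s$ is a simplicial group. Let $Z_s$ be its classifying space. We obtain maps $Z_r\to\dots\to Z_1$, with $\pi_*\Omega Z_s=\fm_s$.

The Samelson product on $\pi_*\Omega Z_s$ is $[x,y]=xy-yx$. Indeed, the commutator of $1+x$ and $1+y$ is
\[
1+(xy-yx)(1+x)^{-1}(1+y)^{-1}.
\]
When we expand this, each monomial with a repeated variable factors through the reduced diagonal of a sphere, and so is null. No signs occur, since all degrees are even.

We now imitate the Postnikov tower of $Z_s$ in $\cL$, replacing the groups $\fn_j/p^s$ by $\ZZ_p^N$, where $N$ is the rank of $R$. Let $t=jg+1$ with $j\in I$, and suppose that we have a loop model $X'$ and a map $X'\to\nu\tau_{\leq t-1}Z_s$. We start with $j=1$, $X'=\ast$ and $s=r$. By the naturality of $k$--invariants, the composite
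\[
X'\to\nu\tau_{\leq t-1}Z_s\to\nu\tau_{\leq t-1}Z_{s-\ell}\to\nu K\bigl((\ZZ/p^{s-\ell})^N,t+1\bigr)
\]
factors through the reduction map from $\nu K((\ZZ/p^s)^N,t+1)$. By Lemma~\ref{lnull} it lifts to $\nu K(\ZZ_p^N,t+1)$. The fiber $X''$ of a lift is a loop model, and we have a map of fibration sequences
\[
\xymatrix{
\nu K(\ZZ_p^N,t)\ar[r]\ar[d]_{\text{reduction}} & X''\ar[r]\ar[d] & X'\ar[d]\\
\nu K((\ZZ/p^{s-\ell})^N,t)\ar[r] & \nu\tau_{\leq t}Z_{s-\ell}\ar[r] & \nu\tau_{\leq t-1}Z_{s-\ell}.
}
\]
After six steps we reach a loop model over $\nu\tau_{\leq7g+1}Z_1$. Let $X$ be its pullback to $\nu Z_1$, and put $\Lambda:=\pi_0X$. This \APa\ is unobstructed, since $X$ is a formal realization of it.

The layers of $X$ contribute to $\Lambda$ in disjoint and non-adjacent ranges of degrees. Hence:
\begin{enumerate}
\item[(i)] $\Lambda$ is finite and $(g-e)$--connective.
\item[(ii)] The map $\Lambda\to\pi_AZ_1$ is bijective in the degrees coming from $W$. For $j\in I$ it is onto in degree $jg-e$, where it is the reduction $\ZZ_p^N\otimes Q\to\FF_p^N\otimes Q$.
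\item[(iii)] $\Lambda$ has type $(G_t)$, where $G_{jg}=(\ZZ/p^\infty)^N$ for $j\in I$, and $G_{i+1}=W_i$ whenever $W_i\neq0$.
\end{enumerate}
In (iii) we use the natural isomorphism $\tilde H^{t+1}(\Sigma^iA';\ZZ_p)\cong\tilde H^t(\Sigma^iA';\ZZ/p^\infty)$.

\subsection{Proof of Theorem~\ref{tfail}(a)}\label{sproofa}
Suppose that $Y$ realizes $\Lambda$, and let $\hat Y$ be the $p$--completion of $Y^{\mathrm{tor}}$. Completion does not change the groups $[\Sigma^iA',-]$. By Lemma~\ref{lrigid},
\[
\pi_*\Omega\hat Y=\bigoplus_{j\in I}L_j\oplus\hat W,
\]
where $L_j\cong\ZZ_p^N$ is in degree $jg$, and $\hat W\cong W$ as a graded group. The map $\Lambda\to\pi_AZ_1$ gives a map $f\colon[-,\hat Y]\to[-,Z_1]$, natural on wedges of the $\Sigma^iA'$ with $i\geq1$. We shall show that the Samelson products of the $L_j$ lift those of $\fn/p$. They need not be visible in $\Lambda$ directly, so we detect them by their action on $W$.

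Let $Z$ be either $\hat Y$ or $Z_1$, and let $t>g$ with $t\equiv1\pmod g$. Since the homotopy groups of $Z$ are sparse,
\[
[\Sigma^{t-c}A',Z]=\Hom(H_c,\pi_tZ)\qquad\text{and}\qquad[\Sigma^{t-e-1}A',Z]=\pi_tZ\otimes Q .
\]
Here $y\otimes q$ is the composite of $y$ with a suspension of $q$.

For each $q\in Q$, the rule $z\mapsto z(\iota)\otimes q$ is an operation between these groups, so it commutes with $f$. If $t>8g$, then $\pi_tZ$ is an $\FF_p$--vector space, $z\mapsto z(\iota)$ is onto, and its kernel is the kernel of the operation for $q=q_0$. By (ii), there is therefore an isomorphism $\phi\colon\hat W\to W$ with
\[
(fz)(\iota)=\phi(z(\iota))\qquad\text{and}\qquad f(w\otimes q)=\phi(w)\otimes q .
\]
We identify $\hat W$ with $W$ by means of $\phi$.

Next, let $t'=jg+1$ with $j\in I$. The generalized Whitehead product, followed by a suspension of $\iota$, is a map
\[
\Sigma^{t'+t-e-2}A'\longrightarrow\Sigma^{t'-e-1}A'\vee S^t\longrightarrow\Sigma^{t'-e-1}A'\vee\Sigma^{t-c}A' .
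\]
By naturality and bilinearity, it induces $(y\otimes q,z)\mapsto[y,z(\iota)]\otimes q$, up to a sign which does not depend on $Z$. This operation also commutes with $f$.

Let $\alpha\colon L_j\to\End(W)$ and $\alpha'\colon\fn_j/p\to\End(W)$ be the actions by Samelson products. We have shown that
\[
\alpha\otimes Q=(\alpha'\otimes Q)\circ f\colon\ L_j\otimes Q\longrightarrow\End(W)\otimes Q .
\]
Here $f$ is onto by (ii), and $Q/p\neq0$. So $\alpha$ and $\alpha'$ have the same image. Since $\alpha'$ is injective and the ranks agree, we obtain isomorphisms $L_j/p\cong\fn_j/p$.

By the Jacobi identity, $\alpha$ and $\alpha'$ take Samelson products to commutators. So these isomorphisms respect the four products listed in Lemma~\ref{llie}. The products on the $L_j$ are biadditive, and hence $\ZZ_p$--bilinear. Finally, $[L_1,L_4]=0$, because $\pi_{5g}\Omega\hat Y=0$. The Jacobi identity therefore gives $[[x,b],y]=[x,[b,y]]$ for $x\in L_1$, $b\in L_2$ and $y\in L_4$. This contradicts Lemma~\ref{llie}.\qed

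\subsection{Proof of Theorem~\ref{tfail}(b)}\label{sproofb}
Fix $t\geq k+e+2$. The loop model $\nu K(\ZZ/p^r,t)$ is the fiber of multiplication by $p^r$ on $\nu K(\ZZ_p,t+1)$. By Lemma~\ref{lnull}, for all large $r$ it is equivalent to $\nu K(\ZZ_p,t)\times\nu K(\ZZ_p,t+1)$. So the spaces $K(\ZZ/p^r,t)$ realize a single finite $k$--connective \APa, and have the same formal realization.

Consider a map between simply connected $p$--torsion spaces, each with finitely many non-zero homotopy groups. If it is an isomorphism on $[\Sigma^iA',-]$ for $i\geq1$, then by \eqref{etop} its fiber has no homotopy above degree $c$, so it is an isomorphism on $\pi_t$. It follows that $\pi_tY^{\mathrm{tor}}$ depends only on the equivalence class of a realization $Y$, and that it is $\ZZ/p^r$ when $Y=K(\ZZ/p^r,t)$. So these realizations are pairwise inequivalent.\qed

\section{The connectivity bound}\label{cbound}

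The proof of Proposition~\ref{pcorrect} gives no explicit value for $k$. When a sphere is among the models we can give one, and it has the correct order of growth.

\begin{prop}\label{pbound}
\begin{enumerate}
\item[(a)] If a sphere $S^N$ is a retract of $A$, then Theorem~\ref{treal}(b) holds with $k=3\dim A$.
\item[(b)] If $g\geq12$ is even and $A=M(\ZZ/p,2)\vee S^{15g+2}$, then Theorem~\ref{treal}(b) fails for $k=g-2$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $X$ be a loop model and $j\geq N$. By Lemma~\ref{lder}(b), $\Omega^jD_jX$ is a retract of $X(\Sigma^{j-N}A)$, and the map $\Omega^{j+1}D_{j+1}X\to\Omega^{j+1}D_jX$ is a retract of a comparison map. Hence $D_jX=(D_dX)\lra j$ for $j\geq d$, and $\pi_tD_dX$ is a retract of $(\pi_0X)_{t-N}$ for $t\geq d$.

Apply $\LL$ to the natural maps $\map(A,V\lra{2d})\to M_d(V)\to\map(A,V\lra d)\to\map(A,V)$. We obtain
\[
\map(A,D_{2d}X)\to X(A)\lra d\to\map(A,D_dX)\to X(A).
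\]
The composites of two consecutive maps are isomorphisms on $\pi_i$ for $i\geq2d$. So the middle map is too, which means that \eqref{eunit}, with $j=d$, is an equivalence on $\cP_{2d}$. If $\pi_0X$ is $3d$--connective, then so is $D_dX$, and thus $\pi_AD_dX$ is $2d$--connective. By Lemma~\ref{llow}, $\pi_AD_dX\cong\pi_0X$, naturally in $X$.

(b) Take $A':=M(\ZZ/p,2)$, so that $e=2$. The sphere summand has no cohomology in the degrees for which \ref{sconstruct} uses Lemma~\ref{lnull}, so the construction of $X$ can be carried out for $A$. All the spaces involved have homotopy in degrees at most $15g+1$, so $X$ is trivial on the sphere and its suspensions. Thus $\pi_0X$ is unobstructed and $(g-2)$--connective. It is not realizable, because \ref{sproofa} uses only the retract $A'$.
\end{proof}

\end{document}
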